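\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact generation conditions of solitons on continuous waves in optical fibers with third-order dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the necessary and sufficient condition for a one-peak soliton to exist on a continuous wave in the nonintegrable nonlinear Schr\"odinger model with third-order dispersion.
The condition is explicit in the background amplitude, background frequency, and soliton velocity, and it assumes neither a weak perturbation nor weak dispersion.
Whenever it holds the soliton is unique, and at one frequency we obtain the soliton in closed form.
We also prove the existence of multi-peak solitons and find the frequency thresholds for their generation at small amplitude.
The conditions previously obtained by modified linear stability analysis turn out to be insufficient for both kinds of solitons.
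\end{abstract}

\maketitle

\section{Introduction}

Solitons on a continuous wave (CW) are basic excitations of nonlinear fibers.
In integrable extensions of the nonlinear Schr\"odinger (NLS) model, one-peak solitons (OPSs) and multi-peak solitons (MPSs) are known as exact solutions \cite{Liu}.
These models need a special balance between several high-order effects.
The simplest model of a fiber near its zero-dispersion frequency adds only third-order dispersion, and it is not integrable.

In this model, ordinary bright and dark solitons radiate \cite{Wai,Oguz,AKM}.
Kivshar and Afanasjev predicted that small antidark solitons, whose intensity exceeds the background, can propagate in a window of normal dispersion \cite{KA}.
Their argument is a formal reduction to the Korteweg--de Vries (KdV) equation.
Gao, Duan, Yao, Yang, and Yang \cite{Gao} later gave generation conditions for six kinds of waves by a modified linear stability analysis.
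Their simulations indicated that third-order dispersion adds the OPS and the MPS to the waves of the NLS model.
The same analysis has since been used for fourth-order dispersion \cite{Quartic}.

A linear analysis describes the tails of a wave.
It cannot decide whether the two tails are joined by a solution of the nonlinear equation, so it cannot distinguish a soliton from a slowly spreading pulse.
The KdV reduction includes the nonlinearity, but only at small amplitude.
To our knowledge, the exact existence conditions have remained unknown.

In this paper, we determine all backgrounds and velocities that admit an OPS.
This proves that the small-amplitude window is exact at every amplitude, and it gives the full range of velocities inside the window.
We also prove existence and nonexistence results for MPSs, and present a chirped OPS in closed form.
The main step is an exact change of variables, which turns the profile equation into the motion of a particle with indefinite kinetic energy.
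We can then adapt the shooting method of Hofer and Toland \cite{HT}, and the comparison and transversality arguments developed for a fourth-order equation in Refs.~\cite{AT,BCT}.

\section{Exact reduction for wave profiles}

We use the model of Ref.~\cite{Gao},
\begin{equation}
\label{model}
i\psi_z+\frac12\psi_{tt}-\frac{i\beta_3}{6}\psi_{ttt}+|\psi|^2\psi=0,\qquad \beta_3\neq0 .
\end{equation}
Its CW is $\psi_0=a_0e^{i\omega_0t-ik_0z}$, where $a_0>0$ and $k_0=-a_0^2+\omega_0^2/2+\beta_3\omega_0^3/6$.
A wave of permanent shape and velocity $v$ is written as
\[
\psi=\psi_0\,U(x),\qquad x=(vz-t)/\ell,\qquad \ell=[\beta_3/(6a_0^2)]^{1/3},
\]
with the real cube root.
Let $n=|U|^2$ and $\nu=n-1$.
Equation (\ref{model}) becomes
\begin{equation}
\label{ode}
\mathcal R\equiv U'''+i\kappa U''-sU'-i\nu U=0,
\end{equation}
where the real parameters $\kappa$ and $s$ are given by
\begin{equation}
\label{par}
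\kappa^3=-\frac{9(1+\beta_3\omega_0)^3}{2\beta_3^2a_0^2},\qquad
s=\frac{\omega_0+\beta_3\omega_0^2/2-v}{a_0^2\ell}.
\end{equation}
Thus $\kappa$ describes the background and $s$ the velocity.
For $\kappa>0$ the CW has normal dispersion and is modulationally stable.
All solutions of Eq.~(\ref{ode}) are real analytic.

Put $j={\rm Im}(U^*U')$, $e=|U'|^2$, and $Z=U''+i\kappa U'/2$.
For any smooth $U$, the quantities
\begin{equation}
\label{ints}
I_1=\nu''-s\nu-3e-2\kappa j,\qquad I_2={\rm Im}(U'^*Z)-\nu^2/4
\end{equation}
satisfy $I_1'=2{\rm Re}(U^*\mathcal R)$ and $I_2'={\rm Im}(U'^*\mathcal R)$.
Both therefore vanish for a solution that approaches the CW.
Conversely, suppose that $I_1=I_2=0$ and that $n>0$ is analytic and nonconstant.
Then $\mathcal R=irU$ with real $r$, and $r\nu'=0$, so Eq.~(\ref{ode}) holds.
From $nU'^*Z=(U^*Z)(U^*U')^*$ we also have
\begin{equation}
\label{I2}
2nI_2=\nu'(j'+\kappa\nu'/4)-j(\nu''-2e-\kappa j)-n\nu^2/2 .
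\end{equation}

Where $n>0$, write $U=\sqrt n\,e^{i\theta}$ and define
\[
k=\kappa/3,\qquad \delta=-\theta',\qquad K=k-\delta,\qquad u=\kappa-\delta .
\]
Our new variables are
\begin{equation}
X=n^{1/4},\qquad Y=n^{3/4}K .
\end{equation}
We substitute $j=-n\delta$ and $e=\nu'^2/(4n)+n\delta^2$ into $I_1=I_2=0$.
This gives the first and last of the equations
\begin{equation}
\label{sys}
4X''=F_Y,\qquad 4Y''=F_X,\qquad 4X'Y'=F,
\end{equation}
and the second follows by differentiating the last.
The potential is
\begin{equation}
\label{F}
F=n\delta^2u-s\nu\delta+\tfrac12\nu^2=\tfrac12(\nu-\delta m)^2-\tfrac12\delta^2Q,
\qquad m=s-\delta u,\quad Q=m^2-2u .
\end{equation}
The first two equations of (\ref{sys}) are invariant under $x\to-x$ and conserve $4X'Y'-F$.
The CW is the equilibrium $O=(1,k)$.

The derivatives of $F$ are
\begin{equation}
\label{grad}
X^3F_Y=H\equiv s\nu+n\delta(3\delta-2\kappa),\qquad XF_X=4n(\nu-\delta m)-3KH,
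\end{equation}
\begin{equation}
\label{hess}
\begin{split}
&F_{YY}=6Y/X^5,\qquad F_{XY}=s-3k^2+3s/n-15K^2,\\
&F_{XX}=2X^2[15K^3-6sK/n+14n-6(1+sk-2k^3)].
\end{split}
\end{equation}
At $O$ we have $F_{YY}=2\kappa$, $F_{XY}=4s-2\kappa^2$, and $F_{XX}=2(\kappa^3-4s\kappa+8)$.
A tail proportional to $e^{\lambda x}$ therefore obeys
\begin{equation}
\label{char}
\lambda^4-(2s-\kappa^2)\lambda^2+s^2-2\kappa=0 .
\end{equation}
For $\kappa\ne0$, the discriminant of this quadratic in $\lambda^2$ is $4\kappa^2(s_B-s)$, where
\begin{equation}
s_B=\frac{\kappa^2}{4}+\frac{2}{\kappa}.
\end{equation}
In these variables, the OPS condition of Ref.~\cite{Gao} says that Eq.~(\ref{char}) has a nonzero real root.
The MPS condition of that work, the matching of fringe and envelope velocities, says that a root is neither real nor imaginary.
This means $\kappa\neq0$ and $s>s_B$.

\section{Solitons and their exact generation conditions}

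We use the following definitions.
\begin{itemize}
\item A soliton is a solution of Eq.~(\ref{ode}) with $\nu\not\equiv0$ for which $\nu$, $U'$, and $U''$ decay exponentially as $|x|\to\infty$. A phase shift across it is allowed.
\item A soliton is antidark if $\nu\ge0$ everywhere.
\item An OPS is an antidark soliton whose intensity has exactly one critical point.
\item An MPS is a soliton for which $\nu$ changes sign infinitely often in both tails.
\end{itemize}
Solitons that differ by a translation or a constant phase are identified.
For $\kappa>0$ we define
\begin{equation}
h(\delta)=\sqrt{2(\kappa-\delta)}+\delta(\kappa-\delta),\qquad s_K=\max_{0\le\delta\le\kappa}h(\delta).
\end{equation}
We have $h''\le-2$, $h(0)=\sqrt{2\kappa}$, and $h'(0)=\kappa-1/\sqrt{2\kappa}$.
Hence $s_K>\sqrt{2\kappa}$ exactly when $\kappa^3>1/2$.
In that case, solving $h'=0$ gives $s_K=r(r^3+2)/4$, where $r>0$ is fixed by $\kappa=r^2-1/r$.

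\medskip
\noindent\textbf{Theorem 1.}
\emph{An antidark soliton exists if and only if}
\begin{equation}
\label{cond}
\tfrac12<\kappa^3<8,\qquad \sqrt{2\kappa}<s<s_K,\qquad s\le s_B .
\end{equation}
\emph{Under these conditions there is exactly one OPS, and its intensity is even about the peak.}
\medskip

Since $s_B>\sqrt{2\kappa}$ for $0<\kappa<2$, a CW carries an OPS of some velocity if and only if
\begin{equation}
\label{window}
\frac19<-\frac{(1+\beta_3\omega_0)^3}{\beta_3^2a_0^2}<\frac{16}{9}.
\end{equation}

\noindent\textbf{Theorem 2.}
\emph{Let $E=\kappa(\kappa^6+128\kappa^3+280)$.}
\begin{itemize}
\item[(a)] \emph{Fix $\kappa<0$ or $\kappa>2$. If $E>0$, there are two MPSs of amplitude $O(\sqrt{s-s_B})$ for every sufficiently small $s-s_B>0$. If $E<0$, there is $\varepsilon>0$ such that, for $0\le s-s_B<\varepsilon$, no soliton has $\sup(|\nu|+|U'|+|U''|)<\varepsilon$.}
\item[(b)] \emph{Fix $s<0$. There are two MPSs for every $\kappa<0$ sufficiently close to $0$.}
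\item[(c)] \emph{Fix $0<\kappa<2$ with $s_B<s_K$, which holds in particular for $4\le\kappa^3<8$. For every sufficiently small $s-s_B>0$ there are infinitely many MPSs, and their peak heights stay bounded away from zero as $s\to s_B$.}
\item[(d)] \emph{If $\kappa<0$ and $s\ge\kappa^2/4+3/(2|\kappa|)$, there is no soliton of any amplitude, although velocity matching holds.}
\end{itemize}

Table \ref{tab} compares the resulting backgrounds with the linear predictions.
The two theorems are proved in the next two sections.

\begin{table}[htbp]
\caption{Backgrounds that admit solitons. The two values $\kappa^3=-64\pm6\sqrt{106}$ are left undecided.}
\label{tab}
\begin{tabular}{c|c|c}
\hline\hline
Wave & Linear analysis \cite{Gao} & Nonlinear equation\\
\hline
OPS & $\kappa\ge0$ & $1/2<\kappa^3<8$\\
\hline
Small MPS with $s$ near $s_B$ & $\kappa>2$ or $\kappa<0$ & $\kappa>2$ or $|\kappa^3+64|<6\sqrt{106}$\\
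\hline\hline
\end{tabular}
\end{table}

\section{Generation of one-peak solitons}

We begin with three lemmas.
Inequalities between vectors are understood componentwise.

\medskip
\noindent\textbf{Lemma 1.}
\emph{If $\kappa\ne0$ and Eq.~(\ref{char}) has no real root, every soliton is an MPS.}

\emph{Proof.}
Suppose that $\nu$ does not change sign far out in one tail, and let $\mathbf q=(X-1,Y-k,X',Y')$.
As $x_i$ tends to infinity in that tail, a subsequence of $\mathbf q(x+x_i)/|\mathbf q(x_i)|$ converges locally uniformly to a nonzero solution of the linearization at $O$.
The first component of the limit does not change sign on $\mathbb R$.
It is not identically zero, because $F_{YY}(O)\ne0$.
However, its dominant part as $x\to+\infty$ is $x^pe^{\gamma x}$ times a nonzero trigonometric sum of zero mean, which does change sign. $\square$
\medskip

The next two lemmas concern the parameter range
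\begin{equation}
\label{range}
0<\kappa<2,\qquad \sqrt{2\kappa}\le s\le s_B .
\end{equation}
In this range $s>\kappa^2/2$, so $m>0$ for every $\delta$.

\medskip
\noindent\textbf{Lemma 2.}
\emph{Let $\kappa>0$, and assume either $s^2\le2\kappa$ or (\ref{range}). Then $F>0$ on the quadrant $X\ge1$, $Y\ge k$, except at $O$.}

\emph{Proof.}
If $\delta=0$, then $F=\nu^2/2>0$.
Otherwise $un=2kn+XY>\kappa$ gives $F>\kappa\delta^2-s\nu\delta+\nu^2/2$.
This form is nonnegative if $s^2\le2\kappa$, or if $s>0>\delta$.
In the remaining case, (\ref{range}) holds and $0<\delta\le k(1-n^{-3/4})\le\kappa\nu/4$.
With $\tau=\delta/\nu$, the form equals $\nu\delta[\kappa\tau+1/(2\tau)-s]$.
Since $\kappa<2$, the bracket decreases on $0<\tau\le\kappa/4$, and it ends at $s_B-s\ge0$. $\square$
\medskip

Define the strip $\Sigma=\{X>1,\ 0\le Y<k\}$, on which $0<\delta\le k$.
Let $\Omega$ be the part of $\Sigma$ where $s\nu\ge\delta u$.

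\medskip
\noindent\textbf{Lemma 3.}
\emph{Assume (\ref{range}). Every point of $\Sigma$ with $F\le0$ lies in $\Omega$. If $P\in\Omega$, $\tilde P\in\Sigma$, and $\tilde P\ge P$, then $\tilde P\in\Omega$. On $\Omega$ we have $F_{XX}>0$ and $F_{XY}>0$.}

\emph{Proof.}
The first claim follows from Eq.~(\ref{F}).
For the second, the function $f=s\nu-\delta u$ satisfies
\[
X^3f_Y=\kappa-2\delta>0,\qquad Xf_X=4ns-3K(\kappa-2\delta)\ge4s-\kappa^2>0
\]
on $\Sigma$.
Next, $K^2\le k^2/n$ gives $F_{XY}\ge(4s-2\kappa^2)/n>0$.
Finally, $F_{XX}(O)=8\kappa(s_B-s)\ge0$ and $k^3-K^3\le k\delta u$.
On $\Omega$ we therefore have
\[
\frac{F_{XX}}{2X^2}\ge14\nu+6s\delta-15k\delta u
\ge\delta\Big(\frac{14u}{s}+6s-15ku\Big)
\ge\delta\sqrt u\,\big(\sqrt{336}-15k\sqrt u\big).
\]
This is positive because $225k^2u\le25\kappa^3<200$. $\square$
\medskip

We record some further facts.
For $0\le\delta\le\kappa$,
\begin{equation}
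\label{Q}
Q=[s-h(\delta)](m+\sqrt{2u}).
\end{equation}
Also, $\kappa[h(k)-s_B]=2\sqrt{\kappa^3/3}-\kappa^3/36-2$ and $h'(k)=\kappa/3-\sqrt{3/(4\kappa)}$.
Since $4/\sqrt3>2+2/9$, it follows that
\begin{equation}
\label{hk}
h(k)>s_B\quad\text{for }4\le\kappa^3<8,\qquad h'(k)<0\quad\text{for }0<\kappa^3<4 .
\end{equation}
The linearization of Eq.~(\ref{sys}) along a solution is
\begin{equation}
\label{var}
4\mathbf d''=M\mathbf d,\qquad M=\begin{pmatrix}F_{XY}&F_{YY}\\F_{XX}&F_{XY}\end{pmatrix},
\end{equation}
and $(X',Y')$ solves it.
We will apply the following \emph{sign rule} to its rows.
If $4p''-F_{XY}p=f$, $p(x_0)=p'(x_0)=0$, and $f$ has a strict sign on one side of $x_0$, then $p$ has that sign near $x_0$ on that side.
This follows by variation of constants.

\medskip
\noindent\textbf{Existence.}
Assume (\ref{cond}).
Let $\delta_1$ be the first positive root of $h=s$.
It is simple, and $\delta_1<k$ by (\ref{hk}).
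Consider the closed region
\[
L=\{0\le\delta\le\delta_1,\ |\nu-\delta m|\le\delta\sqrt Q\}.
\]
Its interior is a connected component of $\{F<0\}$.
Its boundary consists of $O$ and a smooth arc $C$ on which $\nabla F\ne0$.
Because $\sqrt Q<m$, Lemmas 2 and 3 show that $L\setminus\{O\}\subset\Omega\cap\{Y>0\}$.

Suppose that $F_X=0$ at a point of $C$.
By Lemma 3, $F>0$ at every other point of $\Sigma$ of the same height.
The interior of $L$ then lies above this height, so the point is the unique lowest point $P_1$ of $L$.
Likewise, $F_Y$ vanishes on $C$ only at the unique rightmost point $P_2$.
These points cut $C$ into the arcs $OP_1$, $P_1P_2$, and $P_2O$.
On them the outward normal $(F_X,F_Y)$ has signs $(-,-)$, $(+,-)$, and $(+,+)$, respectively.
Call the open middle arc $J$.

Start a solution of Eq.~(\ref{sys}) from rest at $P\in J$.
Then $X'<0<Y'$ on a maximal interval $(0,T)$.
On this interval $F=4X'Y'<0$, so the solution stays inside $L$.

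Suppose that $T<\infty$.
If $Y'(T)=Y''(T)=0$, the sign rule with $f=F_{XX}X'<0$ gives $Y'<0$ just before $T$, which is false.
Hence $Y'(T)=0$ implies $Y''(T)<0$.
In the same way, $X'(T)=0$ implies $X''(T)>0$.
The two derivatives cannot vanish together, since $F_X<0<F_Y$ holds nowhere on $\partial L$.
The starting points for which $X'$ vanishes first, and those for which $Y'$ vanishes first, thus form two disjoint open subsets of $J$.

For the solution starting from rest at $P_1$, the sign rule gives $X''<0$ and $Y'<0$ for small $x>0$.
By continuous dependence, $Y'$ vanishes first for $P\in J$ near $P_1$.
Similarly, $X'$ vanishes first for $P$ near $P_2$.
Since $J$ is connected, some $P\in J$ has $T=\infty$.

The corresponding solution is bounded and monotone, so it converges to an equilibrium in $L$ with $F=0$.
The only such point is $O$.
The convergence is exponential, because the roots of Eq.~(\ref{char}) are real and nonzero.
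The even extension of $(X,Y)$ is an OPS.

\medskip
\noindent\textbf{Uniqueness.}
We use a \emph{comparison rule}.
Let $4\mathbf d''=M(x)\mathbf d$ for $x\ge0$, where $M$ is continuous and has positive entries wherever $\mathbf d\ge0$.
If $\mathbf d(0)\ge0$ and $\mathbf d'(0)\ge0$, successive approximation shows that $\mathbf d$ and $\mathbf d'$ remain nonnegative.
Then $\mathbf d\to0$ forces $\mathbf d\equiv0$.
By Lemma 3, this applies to the difference $\mathbf r_2-\mathbf r_1$ of two solutions of Eq.~(\ref{sys}), provided that $\mathbf r_1$ stays in $\Omega\cap\{Y>0\}$ and $\mathbf r_2$ has $Y<k$.
Here $M$ is the average of the matrix in Eq.~(\ref{var}) over the segment joining the two solutions.

Under the assumptions of Lemma 2, every antidark soliton satisfies
\begin{equation}
\label{Yk}
Y<k .
\end{equation}
Otherwise $Y$ has a maximum with $Y\ge k$, at which $F=4X'Y'=0$.
That point must be $O$, and $X'=0$ there because $X\ge1$.
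The solution would be the CW.

Now take any OPS $\mathbf r=(X,Y)$ with its peak at $x=0$.
After a reflection we may assume $Y'(0)\ge0$.
By (\ref{Yk}), $Y'<0$ at arbitrarily large negative $x$.
At such points $F<0$ and $\mathbf r\in L$.
From any such point the solution stays in $L$ until the next zero $x_1\le0$ of $Y'$, where $F_X=4Y''\ge0$.
If $x_1<0$, Lemma 3 and $(F_X)'=F_{XX}X'+F_{XY}Y'$ show that $Y'>0$ and $\mathbf r\in\Omega$ on $(x_1,0]$.
In either case the left half of the solution lies in $\Omega\cap\{Y>0\}$.

The comparison rule for $\mathbf r(x)-\mathbf r(-x)$ now shows that $\mathbf r$ is even.
Thus $x_1=0$, and the peak lies on $C$ with $F_Y\le0\le F_X$.
It therefore lies on the closure of $J$, which is an increasing curve.
The peaks of two OPSs are consequently ordered, and the comparison rule shows that the two solitons coincide.

\medskip
\noindent\textbf{Necessity.}
Suppose that an antidark soliton exists.
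First let $\kappa=0$.
If $s\ge0$, then $\nu''=s\nu+3e\ge0$, which forces $\nu\equiv0$.
If $s<0$, all roots of Eq.~(\ref{char}) are imaginary, and exponential decay is impossible.

Hence $\kappa\ne0$, and Lemma 1 gives a real root.
This requires either $s^2\le2\kappa$ or $\kappa^2/2<s\le s_B$, and the latter implies $0<\kappa<2$.
So Lemma 2 and inequality (\ref{Yk}) apply, and $\delta>0$ along the soliton.

Suppose that $s\le\sqrt{2\kappa}$ and $s<s_K$.
Then $F>0$ for $\nu\ge0$ and small $\delta>0$.
For $s\le0$ this is clear from Eq.~(\ref{F}), and for $s>0$ Eq.~(\ref{Q}) gives $Q<0$.
Thus $X'Y'>0$ for large $x$.
This is impossible, because $X$ approaches its limit from above and $Y$ from below.

It remains to exclude $s\ge s_K$ in the range (\ref{range}).
By (\ref{hk}), this case has $\kappa^3<4$ and $h'(k)<0$, so $s>h(k)$.
Moreover, $Q\ge0$ for $\delta>0$, and $Q>0$ for $\delta\ge k$.
We need two facts about the region $X\ge1$, $Y\le0$, where $\delta\ge k$.

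(i) \emph{If $\nu\ge\delta m$, then $F_Y>0$. If $\nu>\delta m$, then also $F_X>0$.}
Indeed,
\[
H=\nu(s-2\kappa\delta+3\delta^2)-\delta(2\kappa-3\delta)\ge\delta\,[m(s-\kappa^2/3)-(3u-\kappa)].
\]
This is positive for $u\le k$.
For $k\le u\le2k$, it is positive because $m\ge\sqrt{2u}$ and
\[
3u-\kappa\le\frac{3u}{2}\le\frac{\sqrt{3\kappa}}{2}\,m,\qquad
s-\frac{\kappa^2}{3}>h(k)-\frac{\kappa^2}{3}=\frac{\sqrt{3\kappa}}{2}-kh'(k)>\frac{\sqrt{3\kappa}}{2}.
\]
Equation (\ref{grad}) with $K\le0$ gives both claims.

(ii) \emph{If $F=0$ and $\nu<\delta m$, then $F_X<0$.}
Here $\nu\ge0$ is the smaller root of $F=0$ at fixed $\delta$, and the product of the roots is $2\delta^2u$.
So $u\ge0$ and $\nu^2\le2\delta^2u$.
Eliminating $s\nu$ with $F=0$ gives $H=n\delta(\delta-u)+\nu^2/(2\delta)\le n\delta^2$.
Therefore
\[
XF_X\le n\delta\,[3\delta(\delta-k)-4\sqrt Q].
\]
Since $h'(k)<0$ and $h''\le-2$, Eq.~(\ref{Q}) gives $Q>m(\delta-k)^2$.
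Also, $16m-9\delta^2\ge16s-9\kappa^2>0$, because $\delta\le\kappa$, $s\ge\sqrt{2\kappa}$, and $\kappa^3<4$.
The bracket is thus negative.

Let $P_0=(X_0,Y_0)$ be a point of the soliton where $Y$ is smallest.
There $F=0$ and $F_X\ge0$.
We claim that $F_Y(P_0)\ge0$, and that $F>0$ on the quadrant $X>X_0$, $Y>Y_0$.

If $Y_0\le0$, then (ii) and $Q>0$ give $\nu>\delta m$ at $P_0$, so $F_Y(P_0)>0$.
Move from $P_0$ first to the right and then upward.
By (i), $F$ increases as long as $Y\le0$, since the path cannot reach the curve $\nu=\delta m$, on which $F<0$.
For $Y>0$ it keeps increasing, because $F_{YY}>0$.

If $Y_0>0$, then $P_0\in\Omega$, since $F=\delta^2u>0$ for $X=1$ and $0<Y<k$.
Suppose that $F_Y(P_0)<0$.
By convexity, $F>0$ on the horizontal ray to the right of $P_0$, and on the vertical segment from $P_0$ down to $Y=0$, except at $P_0$ itself.
Also, $F_Y(X_0,0)<0$.
The curve $\nu=\delta m$, $0<\delta\le k$, lies in $\Sigma\cap\{F\le0\}$ and starts at $O$.
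By (i), it ends on $Y=0$ to the right of $X_0$.
It must therefore pass through $P_0$.
But a zero of $F$ on this curve is a double zero of $Q$, where $\nabla F=0$.
This contradiction shows that $F_Y(P_0)\ge0$.
Lemmas 3 and 2 then give $F>0$ on the quadrant.

Finally, reflect $x$ so that $X'\ge0$ at $P_0$.
Just after this point, $Y'>0$ by analyticity.
We also have $X'>0$ there.
This is immediate unless $X'=F_Y=0$ at $P_0$, in which case $Y_0>0$ and the sign rule applies.
The solution thus enters the quadrant, where $4X'Y'=F>0$ prevents either derivative from vanishing.
Then $X$ increases forever, which contradicts $X\to1$.
Theorem 1 is proved.

\section{Generation of multi-peak solitons}

By Lemma 1, every soliton with $\kappa\ne0$ and $s>s_B$ is an MPS.
For the existence statements, it is therefore enough to find orbits of Eq.~(\ref{sys}) homoclinic to $O$.

\medskip
\noindent\textbf{Small amplitude.}
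Let $\kappa<0$ or $\kappa>2$, and put $\mu=s-s_B$.
At $\mu=0$ the linearization has the double eigenvalues $\pm i\omega$, with $\omega^2=\kappa^2/4-2/\kappa$.
They are not semisimple, since $F_{XX}(O)=0\ne F_{YY}(O)$.

We use the following result of Iooss and P\'erou\`eme \cite{IP}.
Near such a point, a smooth reversible system in $\mathbb R^4$ has the normal form
\begin{equation}
\label{nf}
A'=i(\omega+\mathcal P)A+B,\qquad B'=i(\omega+\mathcal P)B+\mathcal QA,
\end{equation}
up to terms of fourth order in $(A,B)$.
Here $\mathcal P$ and $\mathcal Q$ are real functions of $\mu$, $|A|^2$, and ${\rm Im}(A^*B)$ that vanish at the origin, and
$\mathcal Q=q_1\mu+q_2|A|^2+q_3{\rm Im}(A^*B)+\cdots$.
If $q_2<0$ and $q_1\mu>0$ is small, the full system has two symmetric homoclinic orbits of size $O(\sqrt{|\mu|})$.

Equation (\ref{char}) gives $q_1=\kappa^2/(4\omega^2)>0$.
In Eq.~(\ref{nf}), periodic solutions of frequency exactly $\omega$ satisfy $q_1\mu+q_2|A|^2=0$ at leading order.
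We find the sign of $q_2$ by expanding the same solutions in the original variables.

At $O$ with $\mu=0$, Eq.~(\ref{hess}) gives
\[
g_1\equiv F_{XXX}=168-3\kappa^3,\qquad
g_2\equiv F_{XXY}=7\kappa^2-24/\kappa,\qquad
g_3\equiv F_{XXXX}=32\kappa^3+560 .
\]
Set $X=1+a\cos\omega x+a^2X_2+\cdots$ and $Y=k+a^2Y_2+\cdots$, with $\mu=O(a^2)$.
Writing $W=4\omega^2$, we obtain at second order
\[
Y_2=\frac{g_1}{4W}\Big(1-\frac{\cos2\omega x}{3}\Big),\qquad
X_2=\frac{\kappa g_1}{2W^2}\Big(1+\frac{\cos2\omega x}{9}\Big)+\frac{g_2}{4W}\Big(1-\frac{\cos2\omega x}{3}\Big).
\]
At third order, the coefficient of $\cos\omega x$ in $4Y''=F_X$ gives $F_{XX}(O)+\Gamma a^2=0$, where
\begin{equation}
\label{Gamma}
\Gamma=\frac{19F_{YY}g_1^2}{72W^2}+\frac{5g_1g_2}{12W}+\frac{g_3}{8}
=\frac{64(\kappa^6+128\kappa^3+280)}{(\kappa^3-8)^2}.
\end{equation}
Since $F_{XX}(O)=-8\kappa\mu$, the sign of $q_2$ is opposite to that of $E$.
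This proves the existence claim in (a).

If $E<0$, then $q_2>0$, and
\[
[{\rm Re}(A^*B)]'=|B|^2+\mathcal Q|A|^2+O\big((|A|+|B|)^5\big).
\]
For small $\mu\ge0$, this is at least a positive multiple of $|B|^2+|A|^4$ in a fixed neighborhood of the origin.
That neighborhood contains no homoclinic orbit, which completes (a).

For (b), take $\mu=-\kappa$.
At $\kappa=0$ the same resonance occurs with $X$ and $Y$ exchanged, and with $\omega^2=-s$ and $q_1=1/(2|s|)$.
At $O$ we now have $F_{XX}=16$, $F_{YYY}=6$, and $F_{XYY}=F_{YYYY}=0$.
The first expression in Eq.~(\ref{Gamma}), with the variables exchanged, gives $2\kappa+19a^2/(2s^2)=0$.
Hence $q_2<0$, and (b) follows.

\medskip
\noindent\textbf{Finite amplitude.}
Under the assumptions of (c), Theorem 1 provides an OPS at $s=s_B$.
We show that it is nondegenerate, meaning that every decaying solution $\mathbf d$ of Eq.~(\ref{var}) is a multiple of $(X',Y')$.
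Along the OPS, $M$ is even and has positive entries, so odd and even solutions can be treated separately.

If $\mathbf d$ is odd, subtract a multiple of $(X',Y')$ so that $d_1'(0)=0$.
The comparison rule, applied to $\mathbf d$ or $-\mathbf d$, shows that the remainder vanishes.
If $\mathbf d$ is even, consider the conserved quantity
\[
4(X'd_2'+Y'd_1')-F_Xd_1-F_Yd_2 .
\]
It vanishes at infinity, and $F_X>0>F_Y$ at the peak.
So $d_1(0)$ and $d_2(0)$ have the same sign, and the comparison rule gives $\mathbf d\equiv0$.

Since $O$ is hyperbolic, the implicit function theorem on even functions continues this orbit to nearby $s$, and it stays nondegenerate.
For $s>s_B$, the equilibrium is a saddle-focus.
We apply H\"arterich's reversible version \cite{Har} of Devaney's theorem \cite{Dev}.
It states that, in a smooth reversible system in $\mathbb R^4$, a nondegenerate symmetric orbit homoclinic to a saddle-focus is accompanied by infinitely many $N$-pulse homoclinic orbits for each $N\ge2$.
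These orbits follow the primary one $N$ times.
Together with (\ref{hk}), this proves (c).

\medskip
\noindent\textbf{Nonexistence.}
Equation (\ref{ode}) gives the identity
\[
\tfrac12e''=|Z|^2+(s-\kappa^2/4)e+\nu j .
\]
We integrate it and eliminate $j$ by $I_1=0$.
For $\kappa<0$, the result is
\[
0=\int\Big[|Z|^2+\Big(s-\frac{\kappa^2}{4}+\frac{3\nu}{2|\kappa|}\Big)e+\frac{\nu'^2+s\nu^2}{2|\kappa|}\Big]dx .
\]
Since $\nu\ge-1$, every term is nonnegative under the assumption of (d).
Thus $\nu\equiv0$, and Theorem 2 is proved.

\section{Closed-form soliton and feasibility of excitations}

One of the OPSs can be written explicitly.
Take
\begin{equation}
\label{exactpar}
\kappa=3\sqrt3\,\sigma,\qquad s=20\sigma^2,\qquad \sigma^3=3\sqrt3/182,
\end{equation}
so that $\kappa^3=729/182$.
With $\rho=42/13$ and $g=1/(7+2\sqrt7\cosh\sigma x)$, the soliton is
\begin{equation}
\label{exact}
U=\sqrt{1+\nu}\,\exp\Big(i\int\frac{j\,dx}{1+\nu}\Big),\qquad
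\nu=9\rho g^2(1-2g),\qquad
j=-\sqrt3\,\rho\sigma g^2(8+24g-63g^2).
\end{equation}
This form was suggested by the singularity approach of Musette and Conte \cite{MC}.
The leading balance $U\sim(x-x_0)^{-3/2\pm i\sqrt7/2}$ gives $\nu$ and $j$ poles of orders three and four.

To verify the solution, we use $g'^2=\sigma^2g^2(1-14g+21g^2)$ and find
\[
\nu''=36\rho\sigma^2g^2(1-22g+105g^2-126g^3),\qquad
e=\frac{\nu'^2/4+j^2}{n}=126\rho\sigma^2g^4(7-12g).
\]
These give $I_1=0$. Next,
\[
\begin{split}
\nu'(j'+\kappa\nu'/4)&=9\sqrt3\,\rho^2\sigma^3g^4(1-3g)(1-14g+21g^2)(504g^2-225g-5),\\
\nu''-2e-\kappa j&=9\rho\sigma^2g^2(12-64g+161g^2-168g^3).
\end{split}
\]
The first line minus $j$ times the second is $819\sqrt3\,\rho^2\sigma^3ng^4(1-2g)^2=n\nu^2/2$.
So $I_2=0$ by Eq.~(\ref{I2}), and Eq.~(\ref{ode}) holds.
Since $0<g<1/3$, the intensity has a single peak, about $16\%$ above the background.

In the original variables, Eq.~(\ref{exactpar}) reads
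\[
D^3=-\frac{81}{91}\beta_3^2a_0^2,\qquad
v=\omega_0+\frac{\beta_3\omega_0^2}{2}-\frac{10D^2}{9\beta_3},\qquad
\sigma x=\frac{D(t-vz)}{\sqrt3\,\beta_3},
\]
where $D=1+\beta_3\omega_0$.
For every $\beta_3\ne0$ and every background power, this fixes one CW frequency.
At that frequency the input (\ref{exact}) propagates without radiation or change of shape.

We now compare our conditions with the examples of Ref.~\cite{Gao}, where $\beta_3=0.1$ and $a_0=1$.
The linear analysis allows an OPS for every $\omega_0\le-10$.
The exact window (\ref{window}) is approximately $-12.61<\omega_0<-11.04$.
It contains the value $\omega_0=-12$ simulated there, and the closed-form soliton lies at $\omega_0\approx-12.07$.
The experiment proposed in that work uses the critical line $\kappa=0$, where no antidark soliton exists.

For anomalous backgrounds, Theorem 2(a) gives small MPSs in the approximate range $-125.8<\kappa^3<-2.23$, or $-8.30<\omega_0<-3.46$.
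The example $\omega_0=0$ of Ref.~\cite{Gao} has $\kappa^3=-450$.
No small MPS bifurcates from that CW at $s=s_B$.
These nonexistence statements concern exact solitons, and they are compatible with pulses that keep their shape over a finite fiber length.

\section{Conclusion}

We have found the necessary and sufficient condition for a one-peak soliton on a CW in the NLS model with third-order dispersion, proved that this soliton is unique, and given one such soliton in closed form.
For multi-peak solitons, we have located the small-amplitude thresholds, constructed infinitely many of finite amplitude, and shown that velocity matching does not guarantee existence.
The complete existence region of multi-peak solitons remains open, as does the stability of the solitons constructed here.
Dark solitons and breathers are not covered by these results.

\end{document}
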